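# Contextual Online Bilateral Trade with Arbitrary Valuation Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study contextual online bilateral trade when the learner posts a single price and observes only whether the trade took place. Guarantees for this model were known for linear and for Lipschitz valuations. We give one algorithm for every class of valuation functions. Its regret is at most $O(\log\log T)$ times the truncated entropy integral of the class, plus a term linear in the misspecification, and we show that the factor $\log\log T$ cannot be removed. For valuations drawn from any class $\mathcal F$ with unknown intercepts, we determine the minimax regret up to polylogarithmic factors. It is sublinear if and only if the sequential fat-shattering dimension of $\mathcal F$ is finite at every scale. For $\beta$-Hölder valuations in dimension $d>\beta$ we obtain exact orders: $T^{1-\beta/d}$ for gain from trade, $T^{1-\beta/d}+\sigma T$ under noise of magnitude $\sigma$, and $T^{d/(d+\beta)}$ for profit. For $\beta>d$, the noiseless gain-from-trade regret is bounded.

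## 1 Introduction

In bilateral trade, an intermediary tries to arrange a sale between two agents whose valuations it does not know [MS83]. In the online version [CCC+24], round $t$ brings a seller with valuation $s_t$ and a buyer with valuation $b_t$. A price $p_t$ generates the *gain from trade*
$$\mathrm{GFT}(p_t\mid s_t,b_t)=\mathbb I(s_t\le p_t\le b_t)\,(b_t-s_t).$$
When the valuations depend on an observed context, the learner can hope to capture almost all of the available gain [GBC+25].

The most demanding form of the problem combines *strong budget balance* (both agents face the same price) with *one-bit feedback* (only the occurrence of a trade is observed). Two classes of valuations are understood there. Coccia, Bernasconi and Celli [CBC26] obtain regret $\widetilde\Theta(T^{1-1/d})$ for Lipschitz functions on $[0,1]^d$. Cosson et al. [CFG+26b] obtain $\Theta(\sqrt d)$ for linear functions on the Euclidean ball. Each analysis depends on the geometry of its class. The directions left open in [CBC26] include other function classes, general context spaces, noise and profit.

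We ask the question behind these: *which classes of valuations can be learned from one bit per round, and at what rate?* Our results are as follows.

- **Every class (Theorem 1).** Let $\mathcal E_T$ be the truncated entropy integral of the class, and let $\Delta_T$ be the total distance of the actual valuations from the class. We guarantee regret $O(\mathcal E_T\log\log T+\Delta_T)$ without knowing $\Delta_T$.
- **Sharpness (Theorem 4).** Some classes force regret $\Omega(\mathcal E_T\log\log T)$.
- **Characterization (Theorem 2).** For any function class with unknown intercepts, the minimax regret is $\sup_\gamma\gamma\min\{T,\mathrm{sfat}_\gamma\}$ up to polylogarithmic factors. The lower bound also holds with two prices and two bits of feedback.
- **Smoothness, noise and profit (Theorem 3, Corollary 1).** We obtain the rates in the abstract, with matching lower bounds. The Lipschitz theorem of [CBC26] is the noiseless case $\beta=1$.

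These results concern regret only. The algorithm is not computationally efficient.

### 1.1 Technical Challenges and Techniques

The tree algorithm of [CBC26] uses locality: a price accepted at one context is nearly acceptable at nearby contexts. A general class has no notion of nearby contexts. We also cannot discard hypotheses from a coarse cover after a rejection. A rejection does not say who refused, and it may only mean that a narrow interval $[s_t,b_t]$ was missed by a little.

Our aim is to pay only about $2^{-k}$ for each bit learned about the valuations at resolution $2^{-k}$. We first do so for one round with a known prior. Two quantiles of the prior delimit a *core* interval of prices. A trade at distance $2^{-k}$ outside the core is a surprise at resolution $2^{-k}$, and so is a rejection at depth $2^{-k}$ inside it. If much of the expected gain lies outside the core, then some price is informative enough to pay for the whole round. This step extends the random guessing of [CBC26].

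Otherwise we post a price inside the core, and a second difficulty appears. A rejection may then hide a trade much larger than the core. We show that this loss is paid for at coarser resolutions, because the rejection raises the posterior probability of large trades.

Finally, the gain outside the core may be spread over $\log T$ scales, while a price probes only one. Trades at distant scales are rare, however, and so they carry more information. The resulting harmonic sum costs $\log\log T$ instead of $\log T$. A separation argument then removes the prior.

### 1.2 Further Related Works

**Online bilateral trade.** Without contexts, [CCC+24, Section 8] shows that one bit and one price cannot give sublinear regret, even for independent valuations. Our $\sigma T$ lower bound is a rescaled form of that obstruction. For linear valuations, [CFG+26a] treats both gain from trade and profit. We do not improve the linear bound of [CFG+26b].

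**General function classes.** With full information, Doron-Arad, Mehalel and Mossel [DMM26] bound the loss of realizable regression by an entropy integral. Liu, Paes Leme and Schneider [LPS21] study general classes in contextual search, where the feedback gives the direction of the error. The sequential fat-shattering dimension is due to [RST15]. Lemma 5 adapts the expert construction of [BPS09, RST15], and our covers are the global sequential covers of [WHGS22]. The profit lower bound follows the Lipschitz pricing argument of [MPS18].

**Information-theoretic methods.** Charging regret to mutual information is due to [RV16]. Chaining appears with mutual information in [AAV18, GROS24] and with partial feedback in [CGGG17]. Removing the prior through a one-round game is the exploration-by-optimization method [LS20, LG21]. It was applied to linear bilateral trade, with a covariance potential, in [CFG+26b]. The main new ingredients here are Lemmas 2 and 3 and the construction in Theorem 4.

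## 2 Preliminaries

Let $\mathcal X$ be any set. An oblivious adversary fixes contexts $x_t\in\mathcal X$ and valuations $(s_t,b_t)\in[0,1]^2$ for $t\le T$, where $T\ge16$. A *valuation class* $\mathcal H$ is a set of maps $h=(f_s,f_b):\mathcal X\to[0,1]^2$.

**Objective and feedback.** The learner sees $x_t$, posts $p_t$, and observes $y_t=\mathbb I(s_t\le p_t\le b_t)$. Its regret and the misspecification of the sequence are
$$R_T=\sum_{t}(b_t-s_t)^+\,\mathbb E[1-y_t],\qquad \Delta_T=\inf_{h\in\mathcal H}\sum_t\|(s_t,b_t)-h(x_t)\|_\infty .$$
A sequence is *realizable* if some $h\in\mathcal H$ generates it. We write $R_T^*(\mathcal H)$ for the minimax regret on realizable sequences.

**Covers.** An *expert* maps each history $x_{1:t}$ to a prediction in $\mathbb R^2$. A finite set of experts is an *online $\eta$-cover* if, for every $h\in\mathcal H$ and every $x_{1:T}$, one expert $e$ satisfies $\|e(x_{1:t})-h(x_t)\|_\infty\le\eta$ for all $t$. Every cover in the supremum norm is an online cover.

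Let $\delta_k=2^{-k}$, and let $H_k$ be the logarithm of the smallest size of an online $\delta_k$-cover. The truncated entropy integral, in dyadic form, is
$$\mathcal E_T(\mathcal H)=\min_{0\le K\le\lceil\log_2T\rceil}\Big\{\delta_KT+\sum_{k=0}^K\delta_kH_k\Big\}.$$

**Notation.** The symbol $\lesssim$ hides universal constants. In statements about specific classes, constants may depend on the parameters of the class. Information is measured in nats.

## 3 Regret Guarantees for Arbitrary Classes

### 3.1 Multi-Scale Structure

Fix $K\ge0$, let $\delta=\delta_K$, and let $\mathcal P=\{0,\delta,\dots,1\}$ be the price grid. For each level $k\le K$, let $\mathcal Z_k$ be a smallest online $\delta_k$-cover. Positive weights $\pi_0,\dots,\pi_K$ are *admissible* if
$$\sum_{k=0}^j\frac{\pi_k}{j-k+1}\le1\qquad\text{for all }j\le K.$$
This forces $\pi_k\le1$. We use two admissible choices:
$$\text{flat: }\ \pi_k=\frac1{1+\ln(K+1)},\qquad\text{two-sided: }\ \pi_k=\frac{(k+1)^{-2}+(K-k+1)^{-2}}4 .$$

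Fix a round and its context history. A *scenario* is a tuple $\omega=(S,B,Z_0,\dots,Z_K)$ with $S,B\in\mathcal P$ and $Z_k\in\mathcal Z_k$. Let $(S_k,B_k)$ be the current prediction of $Z_k$. Level $k$ is *accurate* if $|S-S_k|\le2\delta_k$ and $|B-B_k|\le2\delta_k$. For grid prices $p\le q$, define
$$G=(B-S)^+,\qquad Y_{p,q}=\mathbb I(S\le p,\ q\le B),\qquad c=\sum_k\delta_k\,\mathbb I(\text{level $k$ is inaccurate}).$$
We write $Y_p$ for $Y_{p,p}$, and abbreviate other functions of $(p,q)$ in the same way.

### 3.2 Algorithm

The algorithm keeps a probability vector $w_k$ of full support on each $\mathcal Z_k$. A *plan* $\chi$ consists of a price $p\in\mathcal P$ and, for each outcome $y\in\{0,1\}$, successor vectors $v^y_0,\dots,v^y_K$ of full support. With $C_0$ the universal constant of Lemma 3, the cost of a plan in a scenario is
$$L(\chi,\omega)=G(1-Y_p)-C_0c-C_0\sum_{k=0}^K\frac{\delta_k}{\pi_k}\ln\frac{v_k^{Y_p}(Z_k)}{w_k(Z_k)} .$$

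> **Algorithm 1.** Start with every $w_k$ uniform. In each round:
> 1. Observe $x_t$ and compute the experts' predictions.
> 2. Find a finitely supported distribution over plans whose expected cost is at most $(C_0+1)\delta$ in every scenario.
> 3. Draw a plan, post its price, and observe $y_t$.
> 4. Set $w_k\gets v_k^{y_t}$ for all $k$.

The main task is to show that Step 2 is feasible.

### 3.3 One Round with a Known Prior

Fix any distribution over scenarios, and define
$$J_k(p,q)=I(Z_k;Y_{p,q}),\qquad \Phi(p,q)=\sum_k\frac{\delta_k}{\pi_k}J_k(p,q),\qquad M=\max_{p\in\mathcal P}\Phi(p).$$
Let $\tau(p)=\mathbb P(Y_p=1)$, let $m_k$ be the probability that level $k$ is inaccurate, and let
$$\kappa=\delta+\mathbb Ec=\delta+\sum_k\delta_km_k\le3 .$$
For every $p$ and $k$ we have
$$\delta_kJ_k(p)\le\pi_kM\le M,\qquad \delta_km_k\le\kappa.\tag{1}$$

Let $s^*$ be the smallest grid point with $\mathbb P(S\le s^*)\ge2/3$, and let $b^*$ be the largest with $\mathbb P(B\ge b^*)\ge2/3$. The *core* is the possibly empty interval $[s^*,b^*]$, of length $\ell=(b^*-s^*)^+$. Rejections deep inside the core are informative.

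**Lemma 1.** *If $s^*+4\delta_k\le p\le q\le b^*-4\delta_k$, then $\mathbb P(Y_{p,q}=0)\lesssim J_k(p,q)+m_k$.*

The trade probability outside the core, summed over all scales, is controlled by the information of a single price.

**Lemma 2.** *We have $\delta\sum_{p\in\mathcal P\setminus[s^*,b^*]}\tau(p)\lesssim M+\kappa$.*

Since $G\le\delta\sum_pY_p$, it follows that for a universal constant $C_1$,
$$\mathbb EG\le\ell+C_1(M+\kappa).\tag{2}$$
If the core is short, the most informative price therefore pays for the round. If it is long, a price inside it does.

**Lemma 3.** *There is a universal constant $C_0$ such that, for every distribution over scenarios, some $p\in\mathcal P$ satisfies $\mathbb E[G(1-Y_p)]\le C_0(\Phi(p)+\kappa)$.*

### 3.4 Regret Analysis

Lemma 3 holds for every prior, so duality gives one distribution over plans that works in all scenarios.

**Lemma 4.** *Step 2 of Algorithm 1 is always feasible.*

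**Theorem 1.** *For every class $\mathcal H$, every $K$ and all admissible weights, Algorithm 1 guarantees on every sequence*
$$R_T\lesssim\delta_KT+\sum_{k=0}^K\frac{\delta_kH_k}{\pi_k}+\Delta_T .$$
*In particular, flat weights and the best $K$ give $R_T\lesssim\mathcal E_T(\mathcal H)\log\log T+\Delta_T$.*

The proof, in Appendix A, telescopes the logarithmic terms in the cost. Two-sided weights remove the factor $\log\log T$ whenever $\delta_kH_k$ grows or decays geometrically.

For example, suppose $H_k\le W\ln(A2^k)$ with $A\ge2$. Then $K=\lceil\log_2T\rceil$ gives $R_T\lesssim1+W\ln A+\Delta_T$ for every horizon. This covers all families that are Lipschitz in $W$ bounded parameters, including neural networks with bounded weights and inputs and Lipschitz activations.

## 4 Learnability, Smoothness, Noise and Profit

Let $\mathcal F\subseteq[0,1]^{\mathcal X}$ be nonempty. Consider a complete binary tree of depth $n$ whose nodes carry pairs $(x,\theta)\in\mathcal X\times\mathbb R$. It is *$\gamma$-shattered* if, for every path $\varepsilon\in\{\pm1\}^n$, some $f\in\mathcal F$ satisfies $\varepsilon_t(f(x_t)-\theta_t)\ge\gamma$ at each node of the path. The dimension $\mathrm{sfat}_\gamma(\mathcal F)$ is the supremum of the depths of such trees, with $\mathrm{sfat}_\gamma(\emptyset)=-1$. Define
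$$\Gamma_T(\mathcal F)=\sup_{0<\gamma\le1}\gamma\min\{T,\mathrm{sfat}_\gamma(\mathcal F)\}.$$

Let $\mathcal H_{\mathcal F}$ be the class in which $f_s$ and $f_b$ each have the form $\Pi_{[0,1]}(f+u)$. Here $f\in\mathcal F$, $u\in[-1,1]$ is an intercept, and $\Pi_{[0,1]}$ is clipping. Some closure of this kind is needed for a lower bound: if all valuations lie in $\{0,1\}$, the price $1/2$ has no regret.

**Lemma 5.** *If $\mathrm{sfat}_\gamma(\mathcal F)=n<\infty$, then $\mathcal F$ has a scalar online $2\gamma$-cover of log-size at most $\psi(n)=n\ln(2e(1+T/n))$, where $\psi(0)=0$.*

**Theorem 2.** *For every $\mathcal F$,*
$$\tfrac1{18}\Gamma_T(\mathcal F)\le R_T^*(\mathcal H_{\mathcal F})\lesssim(1+\Gamma_T(\mathcal F))\log^2T\,\log\log T .$$
*The lower bound holds even if the learner offers $p_t$ to the seller and $q_t\ge p_t$ to the buyer and sees both answers. Moreover:*

1. *$R_T^*(\mathcal H_{\mathcal F})=o(T)$ if and only if $\mathrm{sfat}_\gamma(\mathcal F)<\infty$ for all $\gamma>0$.*
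2. *If $\mathrm{sfat}_\gamma(\mathcal F)=\Theta(\gamma^{-a})$ as $\gamma\to0$, with $a>1$, then $R_T^*(\mathcal H_{\mathcal F})=\Theta(T^{1-1/a})$.*

The method also handles profit. Here the learner posts $p_t\le q_t$ and observes only $y_t=\mathbb I(s_t\le p_t,\ q_t\le b_t)$. Its *profit regret* is $\sum_t\big((b_t-s_t)^+-\mathbb E[(q_t-p_t)y_t]\big)$.

**Theorem 3.** *For every $\mathcal H$, every $K$ and all admissible weights, some algorithm has profit regret $\lesssim\delta_KT+\delta_K^{-1}\sum_{k\le K}\delta_kH_k/\pi_k$ on all realizable sequences.*

For $\beta>0$ and $r=\lceil\beta\rceil-1$, let $\mathcal C^\beta$ be the Hölder ball of functions $[0,1]^d\to[0,1]$. Their partial derivatives up to order $r$ are bounded by $1$, and those of order $r$ are $(\beta-r)$-Hölder with constant $1$.

In the *noisy model*, $s_t=f_s(x_t)+\xi_t$ and $b_t=f_b(x_t)+\zeta_t$ lie in $[0,1]$. The noises are independent and centered, with two fixed unknown laws on $[-\sigma,\sigma]$, where $\sigma\le1$. The benchmark is the price with the best expected gain at each context.

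**Corollary 1.** *Let $\mathcal H=\mathcal C^\beta\times\mathcal C^\beta$.*

1. *$R_T^*(\mathcal H)$ is $\Theta(T^{1-\beta/d})$ for $\beta<d$, is $O(\log T\log\log T)$ for $\beta=d$, and is $O(1)$ for $\beta>d$.*
2. *For $\beta<d$, the minimax regret in the noisy model is $\Theta(T^{1-\beta/d}+\sigma T)$.*
3. *For $\beta<d$, the minimax profit regret is $\Theta(T^{d/(d+\beta)})$.*

*The upper bounds for $\beta=1$ also hold for $1$-Lipschitz functions on any metric space with $\eta$-covering numbers $O(\eta^{-d})$.*

## 5 Lower Bounds

Both arguments draw the instance at random in advance. By averaging, it suffices to consider deterministic learners.

### 5.1 Lower Bound in Theorem 2

Take a $\gamma$-shattered tree of depth $n=\min\{T,\mathrm{sfat}_\gamma(\mathcal F)\}$. Draw a uniform path $\varepsilon$, let $f$ be its witness, and present the contexts on the path. Set $f_s=\Pi_{[0,1]}(f-\gamma/2)$ and $f_b=\Pi_{[0,1]}(f+\gamma/2)$. Each interval $[s_t,b_t]$ has length at least $\gamma/2$ and lies strictly on side $\varepsilon_t$ of $\theta_t$.

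The feedback may leak later signs, so we use a counting argument. Record a round as "trade" if both agents accept. Otherwise record the two answers and $\varepsilon_t$, which gives six possible symbols. The record determines the path by induction, because a trade implies $\varepsilon_t=\operatorname{sign}(p_t-\theta_t)$. If $N(\varepsilon)$ is the number of failed trades, then
$$\mathbb E\,12^{-N}\le2^{-n}(1+6/12)^n=(3/4)^n .$$
Jensen's inequality gives $\mathbb EN\ge n\ln(4/3)/\ln12\ge n/9$. The regret is therefore at least $\gamma n/18$. ∎

### 5.2 The Factor $\log\log T$ Is Necessary

**Theorem 4.** *For infinitely many $T$ there is a finite class $\mathcal H$ with $R_T^*(\mathcal H)\gtrsim\mathcal E_T(\mathcal H)\log\log T$.*

The construction hides rare trades at many scales. Each scale must be searched separately, while the gains at all the others are lost.

**The class.** Let $m$ be a large perfect square. For levels $i\in\{\sqrt m,\dots,m\}$, put
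$$\gamma_i=2^{i-m-2},\qquad U_i=i2^i,\qquad N_i=\Big\lceil\frac{m^22^{m-i}}{i^2}\Big\rceil,\qquad\Lambda=\sum_i\frac1i=\Theta(\log m).$$
A hypothesis is a table $u$ with an entry $u(i,a)\in[U_i]$ for each *cell* $(i,a)$, $a\in[N_i]$. A context is a list $(a_i,r_i)_i$ with $a_i\in[N_i]$ and $r_i\in[U_i]$. Level $i$ is *active* if $u(i,a_i)=r_i$.

If $i$ is the highest active level, the valuations are $(s,b)=(2\gamma_i,3\gamma_i)$. If no level is active, they are $(\gamma_{\sqrt m},0)$, so no trade is possible. The intervals $[2\gamma_i,3\gamma_i]$ are disjoint. Let $T=\lfloor m^22^m\Lambda/200\rfloor$, so that $\Lambda=\Theta(\log\log T)$.

**Entropy.** Suppose two tables agree on all levels with $3\gamma_i>\delta_k$. At each context, their valuations either coincide or both lie in $[0,\delta_k]^2$. Hence $H_k\le\sum_{i:3\gamma_i>\delta_k}N_i\ln U_i$, and
$$\mathcal E_T\le1+\sum_i6\gamma_iN_i\ln U_i\lesssim m^2\Lambda .$$

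**Regret.** Draw the table and all contexts uniformly and independently. Put
$$g_i=\gamma_i/U_i=2^{-m-2}/i,\qquad W=\sum_ig_i=2^{-m-2}\Lambda,\qquad q=\sum_i1/U_i\le2^{1-\sqrt m}.$$
The expected available gain per round is at least $(1-q)W\ge0.9W$.

A price *selects* the level whose interval contains it, or an arbitrary level if there is none. A *test* of level $i$ reveals whether $u(i,a_i)=r_i$. We strengthen the feedback as follows: the selected level is tested, and if it is active then all other levels are tested too. These tests determine $y_t$. Their expected total number is at most $T+mqT\le2T$.

Call a cell at level $i$ *exposed* once it has tested positive or has been tested at least $U_i/10$ times. Given the contexts and test results so far, an unexposed entry is uniform on the values not yet excluded. So a test on an unexposed cell is positive with conditional probability at most $10/(9U_i)$.

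Let $t_i$ be the expected number of tests at level $i$, and let $\varphi_i$ be the expected fraction of its cells exposed at the end. A cell tests positive within its first $\lfloor U_i/10\rfloor$ tests with probability at most $1/9$. Thus $\varphi_i\le1/9+10t_i/(N_iU_i)$. Since $g_i/(N_iU_i)\le2^{-2m-2}/m^2$,
$$\sum_ig_i\varphi_i\le\frac W9+\frac{20T\,2^{-2m-2}}{m^2}\le\frac W9+\frac W{10}.$$

A trade requires the selected level to be active. Each new context is independent of the table and the past, so exposed cells contribute at most $\sum_ig_i\varphi_i$ to the expected gain of a round. An unexposed selected cell contributes at most $\frac{10}9\max_ig_i\le W/10$. The regret per round is therefore at least $W/2$, and
$$R_T^*\ge WT/2\gtrsim m^2\Lambda^2\gtrsim\mathcal E_T\log\log T.\qquad∎$$

## 6 Conclusions and Future Work

For classes with unknown intercepts, one price and one bit per round are as good as two budget-balanced prices and two bits, up to polylogarithmic factors. Several questions remain. One is which classes admit efficient algorithms with these rates, and Hölder balls are a natural first case. Another is to close the polylogarithmic gap in Theorem 2. For profit, we do not have a matching lower bound for every class. Finally, two-bit feedback may avoid the $\sigma T$ term under regular noise, and we have not determined the rates in that model.

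## References

- [AAV18] A. Asadi, E. Abbe, S. Verdú. Chaining mutual information and tightening generalization bounds. NeurIPS 2018.
- [BPS09] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
- [CBC26] E. Coccia, M. Bernasconi, A. Celli. Nonparametric contextual online bilateral trade. arXiv:2602.12904.
- [CCC+24] N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, S. Leonardi. Bilateral trade: a regret minimization perspective. Math. Oper. Res., 2024.
- [CFG+26a] R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, M. Russo. Contextual online bilateral trade. arXiv:2602.12903.
- [CFG+26b] R. Cosson, F. Fusco, A. Gupta, S. Leonardi, R. Paes Leme, M. Russo. Contextual search and bilateral trade with a trace-square-root potential. arXiv:2611.09615.
- [CGGG17] N. Cesa-Bianchi, P. Gaillard, C. Gentile, S. Gerchinovitz. Algorithmic chaining and the role of partial feedback in online nonparametric learning. COLT 2017.
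- [DMM26] I. Doron-Arad, I. Mehalel, E. Mossel. Online realizable regression and applications for ReLU networks. arXiv:2602.19172.
- [GBC+25] S. Gaucher, M. Bernasconi, M. Castiglioni, A. Celli, V. Perchet. Feature-based online bilateral trade. ICLR 2025.
- [GROS24] A. Gouverneur, B. Rodríguez-Gálvez, T. Oechtering, M. Skoglund. Chained information-theoretic bounds and tight regret rate for linear bandit problems. Preprint, 2024.
- [KT61] A. Kolmogorov, V. Tikhomirov. ε-entropy and ε-capacity of sets in functional spaces. AMS Translations, 1961.
- [LG21] T. Lattimore, A. György. Mirror descent and the information ratio. COLT 2021.
- [LPS21] A. Liu, R. Paes Leme, J. Schneider. Optimal contextual pricing and extensions. SODA 2021.
- [LS20] T. Lattimore, C. Szepesvári. Exploration by optimisation in partial monitoring. COLT 2020.
- [MPS18] J. Mao, R. Paes Leme, J. Schneider. Contextual pricing for Lipschitz buyers. NeurIPS 2018.
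- [MS83] R. Myerson, M. Satterthwaite. Efficient mechanisms for bilateral trading. J. Econ. Theory, 1983.
- [RST15] A. Rakhlin, K. Sridharan, A. Tewari. Online learning via sequential complexities. JMLR, 2015.
- [RV16] D. Russo, B. Van Roy. An information-theoretic analysis of Thompson sampling. JMLR, 2016.
- [WHGS22] C. Wu, M. Heidari, A. Grama, W. Szpankowski. Precise regret bounds for log-loss via a truncated Bayesian algorithm. NeurIPS 2022.

## A Omitted Proofs from Section 3 (Upper Bound)

**Lemma 6.** *Let $Z$ and $Y$ take finitely many values. Let $J=I(Z;Y)$ and $U=\{Y=y\}$, and let $A$ be an event determined by $Z$.*

*(a) Suppose $\mathbb P(A)\le a+m$ and $\mathbb P(U\setminus A)\le m$, with $a\le2/3$. Then $\mathbb P(U)\lesssim J+m$. If also $a+m\le e^{-u}$ for some $u\ge0$, then $\mathbb P(U)\lesssim J/(1+u)+m$.*

*(b) $\mathbb P(U\cap A)\le J+2\,\mathbb P(U)\mathbb P(A)$.*

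*(c) $\mathbb P(U)\mathbb P(A)\le2J+2\,\mathbb P(U\cap A)$.*

*Proof.* Assume $\mathbb P(U)>0$. We have $J\ge\mathbb P(U)\,\mathrm{KL}(P_{Z|U}\|P_Z)$. The Donsker–Varadhan inequality $\mathrm{KL}(Q\|P)\ge\mathbb E_Qg-\ln\mathbb E_Pe^g$, applied to $g=v\,\mathbb I_A$, gives for every real $v$
$$J\ge v\,\mathbb P(U\cap A)-\mathbb P(U)\ln\big(1+(e^v-1)\mathbb P(A)\big).$$
Taking $v=1$ gives (b), and $v=-1$ gives (c).

Part (a) is trivial if $m\ge1/12$. Otherwise $\mathbb P(A)\le3/4$, and $v=\ln2$ gives $J\ge\mathbb P(U)\ln(8/7)-m\ln2$. This proves the first claim, and the second for $u\le2$. For $u>2$, take $v=u$ to get
$$J\ge u(\mathbb P(U)-m)-\mathbb P(U)\ln2\ge u\,\mathbb P(U)/2-um.\qquad∎$$

By the choice of the quantiles, $\mathbb P(S>s^*)$ and $\mathbb P(B<b^*)$ are at most $1/3$. Also $\mathbb P(S<s^*)$ and $\mathbb P(B>b^*)$ are less than $2/3$.

**Proof of Lemma 1.** Let $A=\{S_k>p-2\delta_k\}\cup\{B_k<q+2\delta_k\}$. When level $k$ is accurate, a rejection implies $A$, and $A$ implies that $S>s^*$ or $B<b^*$. Apply Lemma 6(a) with $a=2/3$ and $m=m_k$. ∎

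**Proof of Lemma 2.** The reflection $(S,B)\mapsto(1-B,1-S)$, applied also to the predictions, exchanges the two sides of the core. It therefore suffices to sum over $p>b^*$. Define
$$\alpha_k=\mathbb P(B>b^*+4\delta_k)<\tfrac23,\qquad Q_k=\{p\in\mathcal P:\ 8\delta_k<p-b^*\le16\delta_k\}.$$
Note that $\delta|Q_k|\le8\delta_k$. For $p\in Q_k$, let $A=\{B_k\ge p-2\delta_k\}$. When level $k$ is accurate, a trade at $p$ implies $A$, and $A$ implies $B>b^*+4\delta_k$. So Lemma 6(a) applies to $U=\{Y_p=1\}$ with $a=\alpha_k$ and $m=m_k$.

*Distant prices.* Let $\rho=\max_k\delta_k\alpha_k$, and let $j\le K$ be the largest index with $32\delta_j\ge\rho+\kappa$. It exists because $\rho+\kappa\le4$. For $k\le j$,
$$\alpha_k+m_k\le(\rho+\kappa)/\delta_k\le2^{5-(j-k)}.$$
Lemma 6(a) then gives $\tau(p)\lesssim J_k(p)/(j-k+1)+m_k$ on $Q_k$. By (1) and admissibility,
$$\delta\sum_{p>b^*+8\delta_j}\tau(p)\lesssim\sum_{k\le j}\Big(\frac{\pi_kM}{j-k+1}+\delta_km_k\Big)\le M+\kappa .$$

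*Nearby prices.* It remains to bound
$$N=\delta\sum_{0<p-b^*\le8\delta_j}\tau(p)\le8\delta_j .$$
If $j=K$, then $N\le8\kappa$. Otherwise $8\delta_j<(\rho+\kappa)/2$ by maximality of $j$, and we are done if $\rho\le4\kappa$.

So assume $\rho>4\kappa$, which gives $8\delta_j<\rho$. Choose $i$ with $\delta_i\alpha_i=\rho$. Since $\delta_i\ge\rho>4\delta$, the index $r=i+2$ is at most $K$. There are two cases.

(i) *Suppose $\mathbb P(S>b^*+2\delta_i)<\alpha_i/2$.* The price $p=b^*+4\delta_i$ is at most $1$, because $\alpha_i>0$. It lies in $Q_r$ and has $\tau(p)\ge\alpha_i/2$. Lemma 6(a) gives $\alpha_i\lesssim J_r(p)+m_r$. By (1), $N\le\rho=4\delta_r\alpha_i\lesssim M+\kappa$.

(ii) *Suppose $\mathbb P(S>b^*+2\delta_i)\ge\alpha_i/2$.* Let $A=\{S_r>b^*+\frac32\delta_i\}$. When level $r$ is accurate, $S>b^*+2\delta_i$ implies $A$, and $A$ implies $S>b^*+\delta_i$. Every price counted in $N$ has $p-b^*<\rho\le\delta_i$. For such a price,
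$$\mathbb P(A)\ge\alpha_i/2-m_r,\qquad\mathbb P(\{Y_p=1\}\cap A)\le m_r .$$
Lemma 6(c) gives $\alpha_i\tau(p)\le4J_r(p)+6m_r$. By (1), $\rho\,\tau(p)\lesssim M+\kappa$. Since $N$ is at most $\rho$ times the largest such $\tau(p)$, the proof is complete. ∎

**Proof of Lemma 3.** If $\ell\le M+8\kappa$, take $p$ maximizing $\Phi$. By (2), $\mathbb EG\lesssim\Phi(p)+\kappa$, as required.

Otherwise $\ell>8\delta$, and (2) gives $\mathbb EG+\kappa\lesssim\ell$. Choose $j\le K$ with $8\delta_j\le\ell<16\delta_j$. Put $p=s^*+4\delta_j$ and $\mu=\mathbb P(Y_p=0)$. By Lemma 1,
$$\mu\,(\mathbb EG+\kappa)\lesssim\delta_j\big(J_j(p)+m_j\big)\le\Phi(p)+\kappa.\tag{3}$$

Define $A_k=\{B_k-S_k\ge5\delta_k\}$ and $\widehat G=\sum_k\delta_k\mathbb I_{A_k}$. At an accurate level, $A_k$ implies $G\ge\delta_k$, and $G\ge9\delta_k$ implies $A_k$. Therefore
$$\widehat G\le2G+c,\qquad G\le18(\widehat G+c+\delta).$$
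For the second inequality, suppose $G>18\delta$ and choose $k$ with $G/18<\delta_k\le G/9$. Either $A_k$ holds or level $k$ is inaccurate, so $\delta_k\le\widehat G+c$.

Applying Lemma 6(b) at every level,
$$\mathbb E[G(1-Y_p)]\le18\sum_k\delta_k\,\mathbb P(\{Y_p=0\}\cap A_k)+18\kappa\le18\,\Phi(p)+36\,\mu\,\mathbb E\widehat G+18\kappa .$$
Since $\mathbb E\widehat G\le2(\mathbb EG+\kappa)$, the claim follows from (3). ∎

**Proof of Lemma 4.** The set $\Omega$ of scenarios is finite. Suppose Step 2 is infeasible. Then the convex hull of the vectors $L(\chi,\cdot)\in\mathbb R^\Omega$ misses the open convex set $\{z:z_\omega<(C_0+1)\delta\text{ for all }\omega\}$. That set is unbounded below in each coordinate, so a separating hyperplane has a nonnegative normal. Normalizing it gives a distribution $\nu$ on $\Omega$ with $\mathbb E_\nu L(\chi,\cdot)\ge(C_0+1)\delta$ for every plan $\chi$.

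Take the price $p$ that Lemma 3 provides for $\nu$. For small $\eta>0$, let
$$v_k^y=(1-\eta)\,\nu(Z_k=\cdot\mid Y_p=y)+\eta w_k,$$
with $v_k^y=w_k$ if $y$ has probability zero. If $\nu_k$ is the law of $Z_k$, then
$$\mathbb E_\nu\ln\frac{v_k^{Y_p}(Z_k)}{w_k(Z_k)}\ge\ln(1-\eta)+J_k(p)+\mathrm{KL}(\nu_k\|w_k)\ge\ln(1-\eta)+J_k(p).$$
By Lemma 3, this plan has expected cost at most $C_0\delta+o(1)$ as $\eta\to0$. This is a contradiction. ∎

**Proof of Theorem 1.** Fix the sequence and any $h\in\mathcal H$, and let $\eta_t=\|(s_t,b_t)-h(x_t)\|_\infty$. Choose experts $e_k\in\mathcal Z_k$ that track $h$ on $x_{1:T}$. Let $\omega_t$ be the scenario made of these experts, $s_t$ rounded up to the grid, and $b_t$ rounded down. Rounding preserves the feedback at grid prices, and $(b_t-s_t)^+\le G(\omega_t)+2\delta$.

The prediction error at level $k$ is at most $\delta_k+\delta+\eta_t$. So $c(\omega_t)=0$ if $\eta_t=0$. In general, an inaccurate level $k<K$ has $\delta_k<2\eta_t$, and hence $c(\omega_t)\le\delta+4\eta_t$.

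The scenarios $\omega_t$ do not depend on the learner's randomness. Apply the guarantee of Step 2 to $\omega_t$, take expectations, and sum over $t$. The logarithms at level $k$ telescope to at most $\ln|\mathcal Z_k|=H_k$. Thus
$$R_T\le(2C_0+3)\delta T+4C_0\sum_t\eta_t+C_0\sum_k\frac{\delta_kH_k}{\pi_k}.$$
Take the infimum over $h$. For flat weights and $K\le\lceil\log_2T\rceil$, we have $1/\pi_k\lesssim\log\log T$. ∎

## B Omitted Proofs from Section 4 (Consequences)

**Proof of Lemma 5.** For nonempty $V\subseteq\mathcal F$ and a context $x$, let $\theta^*$ be the supremum of all $\theta$ for which $\{f\in V:f(x)\ge\theta\}$ has the same $\mathrm{sfat}_\gamma$ as $V$. Predict $\hat y=\theta^*-\gamma$, and define
$$V^\pm=\{f\in V:\ \pm(f(x)-\hat y)\ge2\gamma\}.$$
The set $V^+$ has smaller dimension than $V$, by the definition of $\theta^*$. So does $V^-$. Otherwise we could join trees for $V^-$ and $\{f\in V:f(x)\ge\theta^*-\gamma\}$ under the root $(x,\theta^*-2\gamma)$, obtaining a deeper shattered tree for $V$.

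An expert is specified by a list of at most $n$ pairs (round, sign), with nondecreasing rounds. It starts from $V=\mathcal F$. In each round it performs the listed updates $V\gets V^\pm$ in order, recomputing $\hat y$ each time, and then outputs $\hat y$. It outputs $0$ if $V$ is empty.

Given $f$ and $x_{1:T}$, schedule an update with the correct sign whenever the current $\hat y$ errs by more than $2\gamma$. Then $f$ stays in $V$ and the dimension drops each time, so at most $n$ updates occur. The number of lists is at most $2^n\binom{T+n}n\le e^{\psi(n)}$. ∎

**Proof of the upper bounds in Theorem 2.** Let $n_k=\mathrm{sfat}_{\delta_k/4}(\mathcal F)$. Apply Lemma 5 to each agent, and round each intercept to a multiple of $\delta_k$. This gives
$$H_k\lesssim\psi(n_k)+k+1 .$$
If $n_0>T$, then $\Gamma_T\ge T/4$ and the bound is trivial. Otherwise let $K$ be the largest $k\le\lceil\log_2T\rceil$ with $n_k\le T$. Either $\delta_KT\le1$, or $n_{K+1}>T$ and $\delta_KT\le8\Gamma_T$. For $k\le K$ we have $\delta_kn_k\le4\Gamma_T$ and $\psi(n_k)\lesssim n_k\log T$. Hence $\mathcal E_T\lesssim(1+\Gamma_T)\log^2T$, and Theorem 1 applies.

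For item 1, an infinite dimension at scale $\gamma$ gives $\Gamma_T\ge\gamma T$. If all dimensions are finite, each fixed $K$ gives regret $O(\delta_KT)+O_{K,\mathcal F}(\log T)$, which proves sublinearity.

For item 2, take $2^K=\Theta(T^{1/a})$ and two-sided weights. Since $\psi$ is increasing, $\psi(n_k)\lesssim T2^{-a(K-k)}(K-k+1)$. Therefore
$$\sum_k\frac{\delta_kH_k}{\pi_k}\lesssim1+\delta_KT\sum_{i\ge0}2^{-(a-1)i}(i+1)^3\lesssim T^{1-1/a}.$$
The matching lower bound follows by taking $\gamma=T^{-1/a}$ in $\Gamma_T$. ∎

**Proof of Theorem 3.** Restrict to scenarios with $c=0$, so that $\kappa=\delta$. On realizable sequences, these include the scenarios $\omega_t$ from the proof of Theorem 1. We claim that for every prior, some grid prices $p\le q$ satisfy
$$\mathbb E[G-(q-p)Y_{p,q}]\le C_2\big(\delta+\Phi(p,q)/\delta\big)$$
for a universal constant $C_2$.

If $M\ge\delta$, take $p=q$ maximizing $\Phi$; the left side is at most $1\le M/\delta$. Otherwise (2) gives $\mathbb EG\le\ell+2C_1\delta$. If $\ell<8\delta$, any $p=q$ works. If $\ell\ge8\delta$, take $(p,q)=(s^*+4\delta,b^*-4\delta)$. The expected profit is at least $\ell-8\delta-\mathbb P(Y_{p,q}=0)$. By Lemma 1, the last probability is $\lesssim J_K(p,q)\le\Phi(p,q)/\delta$. This proves the claim.

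Now run Algorithm 1 with plans containing two prices, with threshold $(C_2+1)\delta$, and with cost
$$G-(q-p)Y_{p,q}-\frac{C_2}{\delta}\sum_k\frac{\delta_k}{\pi_k}\ln\frac{v_k^{Y_{p,q}}(Z_k)}{w_k(Z_k)}.$$
The proof of Lemma 4, with the claim in place of Lemma 3, shows feasibility. Telescoping as in Theorem 1 gives the bound. ∎

**Proof of Corollary 1.** *Upper bounds.* The ball $\mathcal C^\beta$ has $\eta$-covers in the supremum norm of log-size $O(\eta^{-d/\beta})$ [KT61]. So $H_k\lesssim2^{ka}$ with $a=d/\beta$.

The same estimate, with $a=d$, holds for Lipschitz functions on the stated metric spaces. Take a $\delta_i$-net for each $i\le k+2$, and round the function's values on it to multiples of $\delta_i$. Each rounded value has $O(1)$ possibilities given the value at the nearest point of the previous net.

If $a>1$, two-sided weights give $\sum_k\delta_kH_k/\pi_k\lesssim2^{K(a-1)}$. Take $2^K=\Theta(T^{1/a})$ in Theorem 1 and $2^K=\Theta(T^{1/(a+1)})$ in Theorem 3. If $a\le1$, take $K=\lceil\log_2T\rceil$, with two-sided weights for $a<1$ and flat weights for $a=1$.

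In the noisy model, condition on the noise and use $\Delta_T\le\sigma T$. The benchmark in Theorem 1 dominates, in expectation, the gain of the best price.

*Noiseless lower bounds.* Split $[0,1]^d$ into $m^d$ equal cubes with centers $z_i$. Fix a smooth $\phi:\mathbb R^d\to[0,1]$ supported in $(-\frac12,\frac12)^d$ with $\phi(0)=1$. Let $\gamma=c_0m^{-\beta}$ and
$$g(x)=\tfrac12+\gamma\sum_i\varepsilon_i\,\phi(m(x-z_i)).$$
For a small constant $c_0=c_0(\beta,d)$ and all $\varepsilon_i\in\{-1,0,1\}$, the functions $g$ and $g\pm\gamma/2$ lie in $\mathcal C^\beta$.

For gain from trade we follow [CBC26]. Take $m=\lfloor T^{1/d}\rfloor$, independent uniform signs, and $(f_s,f_b)=(g-\gamma/2,g+\gamma/2)$. Present each $z_i$ once. The two possible intervals are disjoint, so the regret is at least $m^d\gamma/2\gtrsim T^{1-\beta/d}$.

For profit, take $m=\lfloor T^{1/(d+\beta)}\rfloor$, independent uniform $\varepsilon_i\in\{0,1\}$, and $(f_s,f_b)=(0,g)$. Present each $z_i$ for $n=\lfloor T/m^d\rfloor$ consecutive rounds, so that $n\gamma\ge c_0/2$. Fix the learner's randomness and all bits other than $\varepsilon_i$. The feedback does not depend on $\varepsilon_i$ until the buyer's price at $z_i$ exceeds $1/2$. If this happens, the learner loses $1/2$ when $\varepsilon_i=0$. If it never happens, the learner loses $n\gamma$ when $\varepsilon_i=1$. The total regret is $\Omega(m^d)=\Omega(T^{d/(d+\beta)})$.

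*Noisy lower bound.* Zero noise is allowed, so it remains to prove $\Omega(\sigma T)$. Let $\varphi$ be continuous and nondecreasing on $[0,1]$, with $\varphi(0)=-8$ and $\varphi(1)=0$. Let $S,B\in[0,1]$ be independent, with
$$\mathbb P(S\le u)=e^{\varphi(u)},\qquad\mathbb P(B\ge u)=e^{-8-\varphi(u)}.$$
Every $p\in[0,1]$ trades with probability $e^{-8}$ and no other price trades, so the feedback does not depend on $\varphi$. The expected gain at $p\in[0,1]$ is
$$\int_0^1\mathbb P\big(S\le\min\{u,p\},\ B\ge\max\{u,p\}\big)\,du=e^{-8}\int_0^1e^{-|\varphi(u)-\varphi(p)|}\,du .$$

For $\varphi_1(u)=-8+12(u-\frac13)^+$, the last integral is at least $1/3$ at $p=0$. For $p\ge1/2$ it is at most $e^{-2}/3+1/6<1/4$. For $\varphi_2(u)=-8-\varphi_1(1-u)$, the mirror statements hold. So every price loses at least $e^{-8}/12$ in one of two indistinguishable markets.

Rescale the valuations by $u\mapsto\frac12+\sigma(u-\frac12)$, and let $f_s,f_b$ be the constant functions equal to their means. The noises are then independent, centered and bounded by $\sigma$. In one of the two markets, the regret is at least $e^{-8}\sigma T/24$. ∎
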